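\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{openproblem}{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ldel}{ldel}
\DeclareMathOperator{\Id}{Id}

\title{Approximating the Euclidean Ball by Polytopes:\\
Every Vertex Budget, and Beyond the Regular Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
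\maketitle

\begin{abstract}
Let $e_d(N)$ be the least relative symmetric-difference error with which a
polytope with $N$ vertices approximates the Euclidean ball in $\R^d$. We show
that, for a standard Gaussian variable $Z$,
\[
 e_d(N)=\PP\left(|Z|\le\frac{\theta}{\sqrt d\,\bigl((eN/d)^{2/(d-1)}-1\bigr)}\right),
 \qquad 1-o(1)\le\theta\le2+o(1),
\]
uniformly as $d\to\infty$ and $N/d\to\infty$. In high dimension $\theta$ stays
between two absolute constants for all $N\ge d+1$. Gorodzha, Hoehner and Kur
recently found the order of the logarithm of the vertex budget at small error.
Our formula extends their theorem to every error in $(0,1)$ and replaces its
unspecified constants by a factor of two.

We also improve their lower bound on the Laguerre--Delone triangulation number,
proving that $\liminf_m\sqrt m\,\ldel_m>\frac1{\pi e}\sqrt{2/\pi}$. This answers
in the negative their question whether the constant given by regular simplices
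is the limit. The gain is not explicit, and the sharp constant remains open.
\end{abstract}

\section{Introduction}

The convex hull of a few points can be close to the Euclidean ball in volume
without resembling it in shape. Points placed far outside the ball produce
spikes of negligible volume, and far fewer of them are needed than for an
inscribed polytope. Gorodzha, Hoehner and Kur \cite{GHK} showed that
$\exp(\Theta(\sqrt d))$ vertices achieve any fixed accuracy, whereas
exponentially many facets are required \cite{Kur}. Here we ask how the optimal
error depends on the number of vertices, all the way from a simplex to the
classical limit $N\to\infty$.

\paragraph{The approximation problem.}
For the unit ball $B_d\subset\R^d$ and a polytope $P$ put
$\Delta_d(P)=|P\triangle B_d|/|B_d|$. Let $e_d(N)$ be the infimum of
$\Delta_d(P)$ over polytopes with at most $N$ vertices, in any position. Let
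$N_\eps(d)$ be the least number of vertices of a polytope with
$\Delta_d(P)\le\eps$.

\paragraph{Non-asymptotic bounds.}
Theorem~1 of \cite{GHK} gives
$\log N_\eps(d)\asymp d\log(1+1/(\eps\sqrt d))$ for $\eps\le\eps_0$, with
unspecified constants. As $\eps\to1$ its upper bound stays at $C\sqrt d$. Its
lower bound is at most $c\sqrt d/\log\frac8{1-\eps}$ and becomes void when
$\log\frac1{1-\eps}\gg d^{1/4}$. We show that a single formula covers all errors
once $\eps$ is replaced by its Gaussian quantile and $N$ by $N/d$. On that scale
we locate the optimal error within a factor of two.

\paragraph{Asymptotic results.}
By a theorem of Ludwig \cite{Lud}, the limit
$\mathcal E_d=\lim_{N\to\infty}N^{2/(d-1)}e_d(N)$ exists. It equals
$(\pi e+o(1))\ldel_{d-1}$, where $\ldel_{d-1}$ is the Laguerre--Delone number
that governs the approximation of all smooth convex bodies. Improving
\cite{Bor,LSW}, Theorem~4 of \cite{GHK} places $\sqrt d\,\mathcal E_d$
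asymptotically between $\sqrt{2/\pi}$ and $2\sqrt{2/\pi}$. The lower value
corresponds to regular simplices, and the inequality behind it is exact for
$\ldel_1$ and $\ldel_2$. Open Problem~2 of \cite{GHK} asks whether it is the
limit. We prove that it is not.

\paragraph{Organization.}
The results are in Section~\ref{sec:results} and are discussed in
Section~\ref{sec:discussion}. Section~\ref{sec:ideas} outlines the arguments,
Section~\ref{sec:proofs} gives the proofs, and Section~\ref{sec:open} states what
remains open.

\section{Main results}\label{sec:results}

The letter $Z$ always denotes a standard Gaussian variable, and $\asymp$ hides
absolute constants. For $0<\eps<1$ and $N\ge d+1$ define $z(\eps)$ and $\kappa$ by
\[
 \PP\bigl(|Z|\le z(\eps)\bigr)=\eps,\qquad
 \kappa=\kappa(d,N)=\frac1{(eN/d)^{2/(d-1)}-1}.
\]
Thus $z(\eps)\sim\sqrt{\pi/2}\,\eps$ as $\eps\to0$, and
$z(\eps)^2\sim2\log\frac1{1-\eps}$ as $\eps\to1$.

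\subsection{Non-asymptotic vertex budgets}

\begin{theorem}\label{thm:profile}
For every $\eta\in(0,1)$ there is $C_\eta$ such that, for $d\ge C_\eta$ and
$N\ge C_\eta d$,
\begin{equation}\label{eq:profile}
 (1-\eta)\frac\kappa{\sqrt d}\le z\bigl(e_d(N)\bigr)\le(2+\eta)\frac\kappa{\sqrt d}.
\end{equation}
The upper bound is achieved by an origin-symmetric polytope. Moreover, there is
an absolute $d_0$ such that $z(e_d(N))\asymp\kappa/\sqrt d$ for all $d\ge d_0$
and all $N\ge d+1$.
\end{theorem}

\begin{corollary}\label{cor:budget}
For $d\ge d_0$ and every $0<\eps<1$,
\[
 \log\frac{eN_\eps(d)}d\asymp1+d\log\left(1+\frac1{z(\eps)\sqrt d}\right).
\]
If $d\to\infty$ and $\log\frac1{1-\eps}=o(d)$, then
\[
 \log\frac{eN_\eps(d)}d=\frac{d-1}2\log\left(1+\frac\theta{z(\eps)\sqrt d}\right),
 \qquad1-o(1)\le\theta\le2+o(1).
\]
In particular, for fixed $\eps$, every limit point of $d^{-1/2}\log N_\eps(d)$
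lies in $\bigl[\frac1{2z(\eps)},\frac1{z(\eps)}\bigr]$.
\end{corollary}

\subsection{The asymptotic coefficient}

\begin{theorem}\label{thm:strict}
We have
\[
 \liminf_{m\to\infty}\sqrt m\,\ldel_m>\frac1{\pi e}\sqrt{\frac2\pi},
 \qquad\text{equivalently}\qquad
 \liminf_{d\to\infty}\sqrt d\,\mathcal E_d>\sqrt{\frac2\pi}.
\]
\end{theorem}

Through Ludwig's formula, the same gain applies to every convex body with $C^2$
boundary and positive Gaussian curvature.

\section{Discussion}\label{sec:discussion}

\paragraph{From large budgets to small ones.}
Letting $N\to\infty$ in \eqref{eq:profile} returns both constants of
\cite[Theorem~4]{GHK}. Theorem~\ref{thm:profile} shows that these two constants
control every superlinear budget. At $N=\exp(a\sqrt d)$ the optimal error lies
asymptotically between $\PP(|Z|\le\frac1{2a})$ and $\PP(|Z|\le\frac1a)$. Below
that budget the error tends to one, and the theorem gives the rate:
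\[
 1-e_d(N)=\exp\left(-\Theta\left(\frac d{\log^2(eN/d)}\right)\right),
 \qquad d+1\le N\le e^{\sqrt d}.
\]

\paragraph{The role of containment.}
An inscribed polytope with polynomially many vertices has relative volume
$\exp(-\Omega(d\log d))$ \cite{BF}, and this relative volume equals
$1-\Delta_d$. Without containment, $d^2$ vertices already give
$1-\Delta_d=\exp(-\Theta(d/\log^2d))$.

\section{Proof ideas}\label{sec:ideas}

\paragraph{Tilting one simplex.}
As in \cite{GHK}, the unavoidable error on a facet comes from the sum of squares
of the barycentric coordinates. The dual certificate used there controls a first
moment. To reach large errors we instead tilt the law of the coordinates and
couple it with the original law, in the manner of Chatterjee \cite{Cha}. This
splits an independent Gaussian variable off any quadratic function. Maurey's
empirical method \cite{Pis,CP} then shows that most facets are large.

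\paragraph{The random construction.}
We use the random polytope of \cite{GHK}, which goes back to \cite{LSW}, together
with its boundary law. The new ingredient is an exact expression for its expected
volume through an order statistic. Related formulas for Gaussian polytopes appear
in \cite{Fle,KZ}. The expression makes sharp tail estimates for the angular part
of the boundary law unnecessary.

\paragraph{Why regular simplices fail.}
Asymptotic equality in the lower bound would make almost all simplices almost
regular. We attach to each point the tensors $\sum_iF(y_i)b_i^{\otimes k}$, where
the $y_i$ are its rescaled barycentric coordinates and the $b_i$ point to the
vertices. Convexity and a chain of equality cases force the tensors of order $k$
to have those of order $k+1$ as gradients. This determines a negative Sobolev norm
of the tensors of orders four and five. The two values contradict the inequality
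$\langle b,b'\rangle^4\ge\langle b,b'\rangle^5$ for $|b|,|b'|\le1$.

\section{Full proofs}\label{sec:proofs}

\subsection{Background and notation}

The Carbery--Wright inequality \cite{CW} states that a nonzero polynomial $f$ of
degree at most two satisfies, under the uniform measure on a simplex,
\begin{equation}\label{eq:CW}
 \PP(|f|\le u\|f\|_2)\le C\sqrt u\qquad(u>0).
\end{equation}
Hence $\|f\|_1\asymp\|f\|_2$, and for such polynomials convergence to zero in
probability implies convergence in $L^2$.

Suppose $0\in\operatorname{int}P$, and triangulate $\partial P$ without new
vertices. For a simplex $T$ of the triangulation let
$w_T=|\conv(0,T)|/|B_d|$, and let $Y$ be uniform on $T$. With
$\psi(x)=2\min(1,x)-1=x-|1-x|$, polar integration gives
\begin{equation}\label{eq:cones}
 \sum_Tw_T\E|Y|^{-d}=1,\quad
 \Delta_d(P)=\sum_Tw_T\E\bigl|1-|Y|^{-d}\bigr|,\quad
 1-\Delta_d(P)=\sum_Tw_T\E\psi(|Y|^{-d}).
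\end{equation}

Let $\sigma$ be the uniform probability measure on the sphere, and put
$p(h)=\sigma\{|u_1|\ge h\}$. Since $u_1^2$ has the
$\operatorname{Beta}(\frac12,\frac{d-1}2)$ law, which is dominated by
$\operatorname{Beta}(1,\frac{d-1}2)$, we have
\begin{equation}\label{eq:cap}
 p(h)\le(1-h^2)^{(d-1)/2}.
\end{equation}

We quote two further results.

\begin{lemma}[{\cite[Lemmas 10, 11 and 16]{GHK}}]\label{lem:law}
Let $K=\conv\{\pm U_1,\dots,\pm U_M\}$, where $M\ge2d$ and the $U_i$ are
independent with law $\sigma$. Let $\nu$ be the law obtained by weighting each
facet of each realization by its cone volume and choosing $Y$ uniformly on it.
Under $\nu$,
\[
 |Y|^2=h^2+(1-h^2)Q,
\]
where $h$ is the distance from the origin to the hyperplane of the facet, and
$Q\in[0,1]$ is independent of $h$. The density of $h^2$ is proportional to
$(1-h^2)^{d(d-1)/2-1}(1-p(h))^{M-d}$. The law of $Q$ depends only on $d$, and
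\[
 \E Q=q_d:=\frac{2(d-1)}{d(d+1)},\qquad d^3\Var Q\to12,\qquad
 d^{3/2}(Q-q_d)\Rightarrow\sqrt{12}\,Z.
\]
\end{lemma}

\begin{lemma}[{\cite{Lud}; see \cite[Lemma 22]{GHK}}]\label{lem:flat}
We have $\ldel_m=\lim_{N\to\infty}N^{2/m}\inf_h\int_{[0,1]^m}|h(x)-|x|^2|\,dx$.
The infimum is over convex piecewise affine functions $h$ whose subdivision of the
cube has at most $N$ vertices.
\end{lemma}

\subsection{Quadratic functions on a simplex}

Let $y$ be uniform on $\{y\in\R_+^n:\sum y_i=n\}$. We realize it as $y_i=\rho E_i$,
where the $E_i$ are independent standard exponentials and $\rho=n/\sum E_i$. A
polynomial of degree at most two on this simplex can be written as
\[
 f=f_0+\langle\beta,y-\one\rangle+\tfrac12\langle\Gamma(y-\one),y-\one\rangle,
 \qquad \beta\perp\one,\quad\Gamma=\Gamma^{\mathsf T},\quad\Gamma\one=0.
\]
Put $[f]^2=|\beta|^2+\|\Gamma\|_{\rm HS}^2$ and $s(f)=\tr\Gamma/\sqrt n$, so that
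$|s(f)|\le[f]$. Let $L(t)=t^2/2-2t+1$. The functions $1$, $t-1$, $L(t)$ are
orthonormal for the exponential law, and $L\ge-1$. The polynomial
$\Lambda=n^{-1/2}\sum L(y_i)$ has $\beta=0$ and
$\Gamma=n^{-1/2}(I-\one\one^{\mathsf T}/n)$.

\begin{lemma}\label{lem:quad}
The following hold as $n\to\infty$, for any sequence of such polynomials.
\begin{enumerate}
\item[(a)] $\Var f\asymp[f]^2$, and $\Lambda-n^{-1/2}\sum L(E_i)\to0$ in $L^2$.
\item[(b)] If $0<\epsilon\to0$, there is a random point $y'$ of the simplex,
coupled with $y$, such that
\[
 f(y')-f(y)=-\epsilon\tr\Gamma+O_\PP\bigl(\sqrt\epsilon\,[f]+\epsilon^2|\tr\Gamma|\bigr).
\]
If also $n\epsilon^2\to\infty$, then $\PP(y'\in A)\ge\frac14$ implies
$\PP(y\in A)\ge e^{-(1+o(1))n\epsilon^2/2}$.
\item[(c)] If $\|f\|_2$ is bounded and $s(f)\to s$, then along a subsequence
$(\Lambda,f-s\Lambda)\Rightarrow(Z,R)$, with $R$ independent of $Z$.
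\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\xi_i=E_i-1$. Then
\begin{equation}\label{eq:rho}
 f=f_0+\rho\langle\beta,\xi\rangle+\tfrac12\rho^2\langle\Gamma\xi,\xi\rangle.
\end{equation}
In $L^4$ we have $\langle\beta,\xi\rangle=O([f])$,
$\langle\Gamma\xi,\xi\rangle=\tr\Gamma+O([f])$ and
$\rho^2=1-\frac2n\sum\xi_i+O(1/n)$. Also $\xi_i^2/2=\frac12+\xi_i+L(E_i)$. So, up
to an error $O([f]/\sqrt n)$ in $L^2$,
\[
 f-\E f=\sum_i\Gamma_{ii}L(E_i)
 +\sum_i\Bigl(\beta_i+\Gamma_{ii}-\frac{\tr\Gamma}n\Bigr)\xi_i
 +\sum_{i<j}\Gamma_{ij}\xi_i\xi_j.
\]
This is an orthonormal expansion, and both claims follow.

(b) Let the $E_i'$ be independent with density $e^{-t-\epsilon L(t)}/C_\epsilon$,
where $C_\epsilon=1+\epsilon^2/2+O(\epsilon^3)$, and define $\xi',\rho',y'$ from
them. Orthonormality gives
\[
 \E E_i'=1+O(\epsilon^2),\qquad \Var E_i'=1-2\epsilon+O(\epsilon^2),\qquad
 \E L(E_i')=-\epsilon+O(\epsilon^2).
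\]
The two densities differ by $O(\epsilon(1+t^2)e^{-t})$. Coupling each pair
maximally, we get $\E[(1+E_i+E_i')^4;E_i\ne E_i']=O(\epsilon)$. A common shift of
the $\xi_i'$ does not affect $\langle\beta,\xi'\rangle$ or
$\langle\Gamma\xi',\xi'\rangle$, so we may center them. Computing means and
variances,
\begin{gather*}
 \rho'-\rho=O_\PP\bigl(\epsilon^2+\sqrt{\epsilon/n}\bigr),\qquad
 \langle\beta,\xi'-\xi\rangle=O_\PP(\sqrt\epsilon\,[f]),\\
 \langle\Gamma\xi',\xi'\rangle-\langle\Gamma\xi,\xi\rangle
 =(-2\epsilon+O(\epsilon^2))\tr\Gamma+O_\PP(\sqrt\epsilon\,[f]).
\end{gather*}
Insert these in \eqref{eq:rho} and use $|\tr\Gamma|\le\sqrt n\,[f]$ to obtain the
first claim. The logarithm of the likelihood ratio, evaluated at $E'$, is
\[
 -\epsilon\sum L(E_i')-n\log C_\epsilon=(1+o(1))n\epsilon^2/2+O_\PP(\epsilon\sqrt n).
\]
This gives the second claim.

(c) By (a) and tightness, a subsequence converges to some $(Z,R)$ with $Z$
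standard Gaussian. Fix $a>0$, and apply (b) to $f-s\Lambda$ with
$\epsilon=a/\sqrt n$. The value of this polynomial changes by $o_\PP(1)$. The
likelihood ratio converges in law to $e^{-aZ-a^2/2}$, which has mean one, so it is
uniformly integrable. Therefore $\E[e^{-aZ-a^2/2}\chi(R)]=\E\chi(R)$ for bounded
continuous $\chi$ and all $a>0$. Uniqueness of Laplace transforms gives the
independence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}: lower bound}

To prove \eqref{eq:profile} it suffices to consider sequences with $d\to\infty$
and $N/d\to\infty$ along which $\kappa/\sqrt d$ converges in $[0,\infty]$. Note
that $\kappa=o(d)$. Put $s=(1-\eta)\kappa/\sqrt d$.

We may assume $\Delta_d(P)<1$, so that $|P|\le2|B_d|$. If $x_0$ is the point of
$P$ nearest to the origin, then $|x-x_0|\le|x|$ on $P$. Translation by $-x_0$
therefore does not increase the error. By continuity we may assume
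$0\in\operatorname{int}P$.

For a boundary simplex $T$ with vertices $v_i$ and centroid $c$, write
$Y=\frac1d\sum y_iv_i$ and
\[
 f=\tfrac d2(|Y|^2-1),\qquad D_T=\tfrac1d\sum|v_i-c|^2.
\]
Then $s(f)=D_T/\sqrt d$ and $|Y|^{-d}=(1+2f/d)^{-d/2}\ge e^{-f}$. Given a fixed
$\delta>0$, call $T$ \emph{thin} if $D_T<(1-\eta)\kappa$ and
$\||Y|^2-1\|_2\le\delta$.

\begin{lemma}\label{lem:thin}
There are $\delta,c_1>0$, depending only on $\eta$, such that
$\sum_{T\text{ thin}}w_T\le e^{-c_1d}$ for large $d$.
\end{lemma}

\begin{proof}
Let $D(Y)=\frac1d\sum y_i|v_i-Y|^2\le\frac1d\sum y_i|v_i-c|^2$. The right side has
mean $D_T$. Take $\delta\le\eta^2/16$ and put $\kappa'=(1-\eta/4)\kappa$. By the
inequalities of Markov and Chebyshev, a fraction at least $\eta/4$ of each thin
simplex satisfies $||Y|^2-1|\le\sqrt\delta$ and $D(Y)\le\kappa'|Y|^2$. If $\Omega$
is the set of directions of all these points, then
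\[
 \tfrac\eta4\sum_{T\text{ thin}}w_T\le(1+\sqrt\delta)^{d/2}\sigma(\Omega).
\]
It is thus enough to prove $\sigma(\Omega)\le e^{-c_2d}$ with $c_2>0$ independent
of $\delta$.

For such a point $Y$, let $X$ be the average of $j$ independent vertices drawn
with probabilities $y_i/d$. Then $\E X=Y$ and $\E|X|^2\le(1+\kappa'/j)|Y|^2$. So
some value of $X$ makes an angle with $Y$ whose cosine is at least
$(1+\kappa'/j)^{-1/2}$. By \eqref{eq:cap},
\[
 \sigma(\Omega)\le\binom{N+j-1}j(1+j/\kappa')^{-(d-1)/2}.
\]
Put $b=\eta/16$, $j=\lceil b\kappa\rceil$ and
$A=\log(eN/d)=\frac{d-1}2\log(1+1/\kappa)$.

If $\kappa\le1/b$, then $j=1$. The bound is at most
$d\bigl(\frac{1+1/\kappa}{1+1/\kappa'}\bigr)^{(d-1)/2}$, which is exponentially
small.

If $\kappa>1/b$, then $b\le j/\kappa\le2b$ and
$\frac d{4\kappa}\le A\le\frac{d-1}{2\kappa}$. Since $A\to\infty$,
\begin{align*}
 \log\binom{N+j-1}j&\le j\log\frac{2eN}j\le j\Bigl(A+\log\frac{8A}b\Bigr)
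 \le(1+o(1))\frac{(d-1)j}{2\kappa},\\
 \frac{d-1}2\log\Bigl(1+\frac j{\kappa'}\Bigr)&\ge(1-2b)\frac{(d-1)j}{2\kappa'}
 \ge\Bigl(1+\frac\eta8\Bigr)\frac{(d-1)j}{2\kappa}.
\end{align*}
The difference is at least $c_2d$.
\end{proof}

\begin{lemma}\label{lem:facet}
The following hold uniformly over simplices that are not thin.
\begin{enumerate}
\item[(i)] If $s\to0$, then $\E|1-|Y|^{-d}|\ge(1-o(1))\sqrt{2/\pi}\,s$.
\item[(ii)] If $s\to s_0\in(0,\infty)$, then
$\E\psi(|Y|^{-d})\le\PP(|Z|>s_0)\,\E|Y|^{-d}+o(1)$.
\item[(iii)] If $s\to\infty$, then
$\E\psi(|Y|^{-d})\le e^{-(1-o(1))s^2/2}\,\E|Y|^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take one simplex for each $d$, and pass to subsequences as needed. Put
$r=\|f\|_2$. If $r=o(d)$, then $s(f)\ge s$, because the simplex is not thin.

(i) We have $|1-|Y|^{-d}|\ge\frac12\min(1,|f|)$. If $r/s\to\infty$, the claim
follows from \eqref{eq:CW}. If $r=O(s)$, Lemma~\ref{lem:quad}(c) gives
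$(1-|Y|^{-d})/s\Rightarrow s'Z+R$ with $s'\ge1$. Now use Fatou's lemma and
$\E|s'Z+R|\ge\E|Z|$.

In (ii) and (iii) we may assume that the left side, which is at most one, is
positive. Then $\PP(|Y|^{-d}\ge\frac14)\ge\frac13$, and so
$\PP(f\le2)\ge\frac13$. By \eqref{eq:CW} there is an absolute $c_3>0$ such that
\begin{equation}\label{eq:spread}
 c_3r\ge2\quad\Longrightarrow\quad\PP(f\le-c_3r)\ge\tfrac14
 \quad\Longrightarrow\quad\E|Y|^{-d}\ge\tfrac14e^{c_3r}.
\end{equation}

(ii) If $r\to\infty$, use \eqref{eq:spread}. If $r$ is bounded, then
$|Y|^{-d}\Rightarrow X=e^{-s'Z-R}$ with $s'\ge s_0$. Pointwise,
$\psi(X)\le2X\one_{Z>0}-\operatorname{sign}Z$. Independence of $Z$ and $R$ gives
\[
 \E\psi(X)\le2\E[X;Z>0]=\PP(|Z|>s')\,\E X.
\]
Bounded convergence on the left and Fatou's lemma on the right finish this case.

(iii) If $c_3r\ge s^2$, use \eqref{eq:spread}. Otherwise $r=O(s^2)=o(d)$. Hence
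$s(f)\ge s$ and $[f]=O(s^2)$. Apply Lemma~\ref{lem:quad}(b) with
$\epsilon=s/\sqrt d$, for which $\epsilon\tr\Gamma\ge s^2$. With probability at
least $\frac14$ we get $f(y')\le-(1-o(1))s^2$. The same inequality then holds for
$f(y)$ with probability at least $e^{-(1+o(1))s^2/2}$. So
$\E e^{-f}\ge e^{(1-o(1))s^2/2}$.
\end{proof}

Now sum with \eqref{eq:cones}, using $1-\Delta_d(P)\le\sum w_T\le2$ and
Lemma~\ref{lem:thin}. In the three cases we obtain, respectively,
\begin{gather*}
 \Delta_d(P)\ge(1-o(1))\sqrt{2/\pi}\,s,\qquad
 1-\Delta_d(P)\le\PP(|Z|>s_0)+o(1),\\
 1-\Delta_d(P)\le e^{-(1-o(1))s^2/2}+e^{-c_1d}.
\end{gather*}
Since $s^2=o(d)$, each says that $z(\Delta_d(P))\ge(1-o(1))s$. As $\eta$ is
arbitrary, the lower bound in \eqref{eq:profile} follows.

\subsection{Proof of Theorem~\ref{thm:profile}: upper bound}

Take $K$ as in Lemma~\ref{lem:law}, with $M=\lfloor N/2\rfloor$, and let
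$m=d-1$. For a height $h\in(0,1)$ put
\[
 t=-\frac m2\log(1-h^2),\qquad k=\frac{1-h^2}{h^2}=\frac1{e^{2t/m}-1},\qquad
 \bar h=\E_\sigma[u_1\mid u_1\ge h],\qquad\Psi=\log(h\bar h^m).
\]
We regard all of these, and $p$, as functions of $t$. With
$b_d=\E_\sigma|u_1|\asymp d^{-1/2}$, direct integration gives
\begin{equation}\label{eq:p}
 p\bar h=b_de^{-t},\qquad p'=-b_de^{-t}/h,\qquad(\log h)'=k/m.
\end{equation}

\begin{lemma}\label{lem:volume}
Let $\PP_0$ be the law of $h$ under which $p(h)$ is the $d$-th smallest of $M$
independent uniform variables on $[0,1]$. Then $\E|K|=|B_d|\,\E_0e^\Psi$. Under
$\nu$, the height has density proportional to $e^\Psi$ with respect to $\PP_0$.
\end{lemma}

\begin{proof}
Summing over candidate facets gives
\[
 \E|K|=2^d\binom Md\,\E\bigl[|\conv(0,U_1,\dots,U_d)|\,(1-p(h))^{M-d}\bigr].
\]
By Lemma~\ref{lem:law}, this is $\binom Md\int e^{-dt}(1-p)^{M-d}\,dt$ times a
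constant that depends only on $d$. By \eqref{eq:p}, $e^{-dt}dt$ is such a
constant times $e^\Psi p^{d-1}|dp|$. This proves the second assertion, and the
first up to a factor independent of $M$. Letting $M\to\infty$ shows that the
factor is one.
\end{proof}

The substitution $u_1^2=h^2(1+kV)$ in the integral defining $p$ yields
$h/\bar h=\E(1+kV)^{-1/2}$, where $V\sim\operatorname{Beta}(1,m/2)$. Here
$\E V=\frac2{d+1}$, $\E V^2=\frac8{(d+1)(d+3)}$ and $\E V^3=O(d^{-3})$. Hence
$\bar h/h\le1+k/(d+1)$ by Jensen's inequality, and
\[
 \log\frac{\bar h}h=\frac k{d+1}-\Bigl(\frac52+o(1)\Bigr)\frac{k^2}{d^2}
 \qquad\text{when }k=o(d).
\]
By \eqref{eq:p}, $\Psi'=k/m+m(\bar h/h-1)$. So $0\le\Psi'\le k$ everywhere. When
$k=o(d)$,
\begin{equation}\label{eq:Psi}
 \Psi'=(1+o(1))k,\qquad
 \Psi=\frac d2\log\bigl(h^2(1+kq_d)\bigr)-\Bigl(\frac32+o(1)\Bigr)\frac{k^2}d.
\end{equation}
In the second formula the terms linear in $k$ cancel exactly.

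\paragraph{The height.}
Under $\nu$ the variable $t$ has log-density $\ell=-dt+(M-d)\log(1-p)$, up to a
constant. Thus
\[
 \ell'+d=\frac{(M-d)\,b_de^{-t}}{h(1-p)}.
\]
Let $t_*$ be the mode, and mark the values at $t_*$ with a star. Since
$M/d\to\infty$, the equation $\ell'(t_*)=0$ gives $t_*\to\infty$. As
$h_*^2\asymp\min(1,t_*/d)$, it also gives
$t_*=\log(eN/d)+O(\log\min(d,t_*))$. Because $|(\log k)'|\le2/m+1/t$, we get
$k_*=(1+o(1))\kappa$. Moreover $Mp_*=(1+o(1))d$, by \eqref{eq:p}.

Put $x=t-t_*$. The logarithmic derivative of $\ell'+d$ is at most $-1$
everywhere, and it is $-1-o(1)$ for $|x|\le1$. Consequently
$\sqrt d\,x\Rightarrow Z$, and the density of $x$ is at most
\begin{equation}\label{eq:density}
 (1+o(1))\sqrt{d/2\pi}\,\exp\bigl(-d(e^{-x}-1+x)\bigr).
\end{equation}
Define
\[
 r^2=h_*^2(1+k_*q_d),\qquad s=\frac{2k_*}{\sqrt d},\qquad v=\frac{\E|K|}{|rB_d|}.
\]

\paragraph{The volume.}
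We claim that
\begin{equation}\label{eq:v}
 v\ge\exp\bigl(-(1+o(1))s^2/2-o(s)\bigr).
\end{equation}
Let $H=\{t\ge t_*/2\}$. Lemma~\ref{lem:volume} gives
$\E_0e^\Psi=\PP_0(H)/\E_\nu[e^{-\Psi};H]$. By \eqref{eq:p},
$p(t_*/2)\ge p_*e^{t_*/2}$. A binomial tail bound then shows
\[
 \PP_0(H^c)\le\exp(-de^{t_*/2}/4)=o(\min(1,s)).
\]
Put $\Theta=\Psi-\Psi_*$, which has the sign of $x$. For $|x|\le1$ we have
$\Theta=(1+o(1))k_*x$. For $x>0$ we have $\Theta\le k_*x$. On $H$ we have
$k\le2k_*e^{2|x|/m}$, so $|\Theta|\le2k_*|x|e^{2|x|/m}$. We deduce that
\[
 \E_\nu[e^{-\Theta};H]\le\exp\bigl((1+o(1))k_*^2/(2d)+o(s)\bigr).
\]
Indeed, if $s\to0$, use $e^{-\Theta}\le1-\Theta+\Theta^2\max(1,e^{-\Theta})$. By
\eqref{eq:density} the last term contributes $O(s^2)$. The variable
$\Theta\one_H/s$ is bounded in $L^2$ and has a centered limit, so the linear term
contributes $o(s)$. If $s$ stays away from zero, then $|x|>1$ contributes $o(1)$
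by \eqref{eq:density}, since $k_*=o(d)$. On $|x|\le1$ the bound is Laplace's
estimate for the density \eqref{eq:density}.

Combining this with \eqref{eq:Psi} gives \eqref{eq:v}, because
$(\frac12+\frac32)k_*^2/d=s^2/2$.

\paragraph{The error.}
We have $|Y|^2=Q+(1-Q)h^2$, and $h^2$ is concave in $t$. Hence
\[
 d\log\frac{|Y|}r\le\frac d2\Bigl(\frac{|Y|^2}{r^2}-1\Bigr)
 \le W:=\frac{dk_*}{2(1+k_*q_d)}\Bigl(Q-q_d+\frac2m(1-Q)x\Bigr).
\]
By Lemma~\ref{lem:law} and \eqref{eq:density}, $W/s$ is bounded in $L^2$ and
converges in law to a centered Gaussian of variance $(12+4)/16=1$. For $P=K/r$,
formula \eqref{eq:cones} gives
\[
 1-\E\Delta_d(P)\ge v\,\E_\nu\psi(e^{-W}).
\]
If $s\to0$, the right side is at least
$v(1-2\E_\nu W_+)\ge1-(1+o(1))\sqrt{2/\pi}\,s$.

If $s\to s_0\in(0,\infty)$, its lower limit is at least
$e^{-s_0^2/2}\cdot2\E[e^{-s_0Z};Z>0]=\PP(|Z|>s_0)$.

If $s\to\infty$, replace $r$ by $re^{s/d}$. The right side becomes at least
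\[
 ve^{-s}\bigl(2\nu(W\le s)-1\bigr)\ge e^{-(1+o(1))s^2/2}.
\]
In every case some realization satisfies
$z(\Delta_d(P))\le(1+o(1))s=(2+o(1))\kappa/\sqrt d$. This completes the proof of
\eqref{eq:profile}.

\subsection{Linear budgets and the proof of Corollary~\ref{cor:budget}}

If $d+1\le N\le C_{1/2}d$, then $\kappa\asymp d$. Monotonicity in $N$ and
\eqref{eq:profile} give $z(e_d(N))\ge c\sqrt d$. For the reverse bound, let $P$ be
the centered regular simplex of circumradius $\frac12\sqrt{d+2}$. The mean of
$|x|^2$ over $P$ is $\frac14$, so $|P\cap B_d|\ge\frac34|P|$. Also
$|P|\ge(\sqrt d/2)^d/d!$ and $|B_d|\le(2\pi e/d)^{d/2}$. Hence
\[
 1-\Delta_d(P)\ge\frac{|P|}{2|B_d|}\ge\frac12(8\pi e)^{-d/2},
\]
and $z(e_d(N))\le C\sqrt d$. Theorem~\ref{thm:profile} is proved.

For the corollary, note that $\log(eN/d)=\frac{d-1}2\log(1+1/\kappa)$ and
$N_\eps\ge d+1$. Apply the lower bounds of the theorem at $N=N_\eps$. Apply the
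upper bounds at $N=N_\eps-1$, unless $N_\eps=d+1$. The two values of $\kappa$ have
ratio $1+O(1/d)$. This gives the first assertion, because
$\log(1+Cx)\le C\log(1+x)$ for $C\ge1$. If $z(\eps)=o(\sqrt d)$, the first
assertion gives $N_\eps/d\to\infty$, and \eqref{eq:profile} then gives the second.

\subsection{Proof of Theorem~\ref{thm:strict}}

Suppose that the theorem fails along a sequence $m\to\infty$. Put $n=m+1$. All
limits below are taken along this sequence or a subsequence. For each $m$ choose
$N$ very large in Lemma~\ref{lem:flat}, and rescale. We obtain a cube
$\mathcal C$ of side at least $e^m$ and volume $N(2\pi em)^{m/2}$, and a convex
function $\phi$ on $\mathcal C$. It is affine on each simplex of a triangulation
with at most $N$ vertices, and $g=\phi-|x|^2/2$ satisfies
\begin{equation}\label{eq:assume}
 \frac1{|\mathcal C|}\int_{\mathcal C}|g|\le(1+o(1))\sqrt{2n/\pi}.
\end{equation}
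Extend $g$ by zero. On a simplex $T$ with vertices $v_i$ and centroid $c$, write
\[
 x=\frac1n\sum y_iv_i=c+\sum y_ia_i,\qquad a_i=\frac{v_i-c}n,\qquad
 \Gamma_{ij}=\langle a_i,a_j\rangle,\qquad\alpha_T=\frac{\tr\Gamma}n.
\]
Then $\Gamma$ is the matrix of the quadratic polynomial $-g$ on $T$.

\paragraph{Step 1: almost all simplices are almost regular.}
Fix $\eta>0$. If $\alpha_T\le1-\eta$, then by Markov's inequality a fraction at
least $\eta/2$ of $T$ lies within distance $n\sqrt{1-\eta/2}$ of a vertex. The
$N$ balls of this radius have total volume at most
$e(1-\eta/2)^{m/2}|\mathcal C|$. So $\alpha_T\ge1-o(1)$ outside a vanishing
fraction of $\mathcal C$.

Lemma~\ref{lem:quad}(c) and \eqref{eq:CW}, applied to $-g/(\alpha_T\sqrt n)$, give
$\E_T|g|\ge(1-o(1))\alpha_T\sqrt{2n/\pi}$ uniformly in $T$. Compare this with
\eqref{eq:assume}. There is a family of \emph{good} simplices, covering all but a
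vanishing fraction of $\mathcal C$, on which uniformly $\alpha_T\to1$ and
$\E_T|g|/\sqrt n\to\sqrt{2/\pi}$. The other simplices contribute
$o(\sqrt n\,|\mathcal C|)$ to $\int|g|$. Good simplices have diameter
$O(n^{3/2})$, so we may also require them to lie at distance more than $m$ from
$\partial\mathcal C$.

For independent $Z$ and $R$, the inequality $\E|Z+R|\le\E|Z|$ forces $R=0$. By
Lemma~\ref{lem:quad}(c), \eqref{eq:CW} and Lemma~\ref{lem:quad}(a), in this order,
we get uniformly on good simplices
\begin{equation}\label{eq:regular}
 \|g/\sqrt n+\Lambda\|_{L^2(T)}\to0,\qquad\|\Gamma-I\|_{\rm HS}^2=o(n).
\end{equation}

\paragraph{Step 2: tensor fields.}
For tensor fields on $\R^m$ we use the norm
$\|S\|^2=(n|\mathcal C|)^{-1}\int|S|^2$ and its inner product. Write $S\simeq S'$
if $\|S-S'\|\to0$. Gradients and divergences act in the first index. Fields built
from the $y_i$ are set to zero outside the good simplices. For a function $F$ of
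one variable, $\E F$ denotes $\int_0^\infty F(y)e^{-y}dy$. All such functions are
fixed as $m\to\infty$ and have polynomial growth.

Put $b_i=a_i/\max(1,|a_i|)$, and for $k\ge2$ let
\[
 J_kF=\sum_iF(y_i)\,b_i^{\otimes k}.
\]
In the inner product of two such fields, the terms with $i\ne j$ are controlled by
$\sum_{i\ne j}\Gamma_{ij}^2=o(n)$. So \eqref{eq:regular} gives
\begin{equation}\label{eq:isometry}
 \langle J_kF,J_kG\rangle\to\E[FG].
\end{equation}
Let $\Id$ be the identity matrix times a cutoff that equals one on $\mathcal C$
and decreases linearly to zero at distance $e^{m/2}$. Then $\nabla\Id\simeq0$.
Also $\Id\simeq J_21$, since $\|\Id\|\to1$ and $\langle J_21,\Id\rangle\to1$.

Let $e_i=(v_i-x)/n=a_i-(x-c)/n$, so that $\partial_{e_i}y_j=\delta_{ij}-y_j/n$.
Suppose that $F(0)=0$ and that $F$ is a polynomial, or is smooth with compact
support. Then $F(y_i)e_i$ is tangent to every facet of $T$. Its extension by zero
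therefore has distributional divergence
\begin{equation}\label{eq:div}
 \dv\bigl(F(y_i)e_i\bigr)=(1-y_i/n)F'(y_i)-(m/n)F(y_i).
\end{equation}
For $k\ge3$ define $\tilde J_kF=\sum F(y_i)\,e_i\otimes b_i^{\otimes(k-1)}$.
Define also $\Sigma=\sum y_ie_i\otimes a_i$ and $u=c-x=\sum(1-y_i)a_i$. Since
$|x-c|=O(\sqrt n)$ in $L^4(T)$, \eqref{eq:regular} and \eqref{eq:div} give
\begin{equation}\label{eq:tilde}
 \tilde J_kF\simeq J_kF,\qquad\dv\tilde J_kF\simeq J_{k-1}(F'-F),\qquad
 \Sigma\simeq J_2y,\qquad\dv\Sigma=u.
\end{equation}
Finally, with $\bar F=\frac1n\sum F(y_i)$, let
\[
 w_F=\sum F(y_i)e_i=\sum\bigl(F(y_i)-\bar Fy_i\bigr)a_i,\qquad\Phi=\dv w_{y^2/2}.
\]
Substituting $y_i=\rho E_i$ in \eqref{eq:div} and expanding in $\rho-1$, we find
\[
 \dv w_F=\sum_i\bigl(F'(E_i)-F(E_i)+(E_i-1)\E F\bigr)+O(1)\qquad\text{in }L^4(T).
\]
The summands are independent and centered. So $n^{-1/2}\dv w_F$ has bounded fourth
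moments, and integration by parts gives
\begin{equation}\label{eq:cov}
 \langle\dv w_F,\dv w_G\rangle\to\Cov(F',G').
\end{equation}
For $F=y^2/2$ the summands are $-L(E_i)$. Thus $\|\Phi\|\to1$, and Step~1 gives
\begin{equation}\label{eq:L1}
 \int|g-\Phi|=o(\sqrt n\,|\mathcal C|).
\end{equation}

For a field $S$, let $\mu_S$ be its spectral measure for $-\Delta$. That is,
$\int\varphi(\omega)\,d\mu_S=\langle S,\varphi(-\Delta)S\rangle$.

\paragraph{Step 3: convexity bounds the frequency of $\Phi$.}
We show that there is $\Phi'\simeq\Phi$ with $\limsup\|\nabla\Phi'\|\le1$.

Let $x$ lie in a good simplex with vertex $v$, and let $|\theta|\le m$. The
tangent plane of $\phi$ at $x+\theta$ lies below $\phi(v)$, while the tangent
plane at $x$ passes through $\phi(v)$. In terms of $g$, this reads
\[
 \langle\nabla g(x+\theta)-\nabla g(x)+\theta,v-x\rangle
 \le g(x)-g(x+\theta)+\tfrac12|\theta|^2+\langle\nabla g(x+\theta),\theta\rangle.
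\]
Fix $\tau>0$. Let $\gamma$ be the density of $N(0,\tau I)$, smoothly and radially
truncated to $|\theta|\le m$. Put $\gamma^\sharp=-\dv(\theta\gamma)$. Averaging
over $\theta$ gives
\begin{equation}\label{eq:convex}
 \langle\nabla(g*\gamma-g),v-x\rangle\le\tau m/2+g-g*\gamma+g*\gamma^\sharp.
\end{equation}
The truncation changes $\gamma$ and $\gamma^\sharp$ by $o(1)$ in $L^1$. Without it
we have $\gamma^\sharp=\tau\Delta\gamma=(|\theta|^2/\tau-m)\gamma$. So
$\gamma^\sharp$ has a bounded Fourier transform and $L^1$ norm $O(\sqrt n)$. Split
$g=\Phi+(g-\Phi)$ and use \eqref{eq:L1}. The last three terms of
\eqref{eq:convex} then have total $L^1(\mathcal C)$ norm $o(n|\mathcal C|)$.

Take $F\ge0$ smooth and compactly supported, with $F(0)=0$. Let
$\chi=\chi_0(\dv w_F/(A\sqrt n))$, where $A>0$ and $\chi_0$ is a smooth bump
function with values in $[0,1]$ that equals one near zero. By \eqref{eq:div},
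$\partial_{w_F}\dv w_F=O_F(n)$ pointwise. Hence $\dv(\chi w_F)=O_{F,A}(\sqrt n)$
pointwise. By the fourth moment bound,
$\limsup_m\|\dv(\chi w_F)-\dv w_F\|\to0$ as $A\to\infty$.

Multiply \eqref{eq:convex} for $v=v_i$ by $\chi F(y_i)/n\ge0$, sum over $i$, and
integrate by parts. Since $\bar F$ is bounded, we obtain
\[
 \langle g-g*\gamma,\dv(\chi w_F)\rangle\le\tfrac\tau2\E F+o(1).
\]
The pointwise bound and \eqref{eq:L1} allow us to replace $g$ by $\Phi$. Let
$A\to\infty$, and then let $F$ tend to $y^2/2$ with $\E(F'-y)^2\to0$. By
\eqref{eq:cov},
\[
 \limsup\int(1-e^{-\tau\omega/2})\,d\mu_\Phi\le\frac\tau2\qquad\text{for every }\tau>0.
\]
Pass to a subsequence along which $\mu_\Phi$ converges weakly on $[0,\infty]$.
Letting $\tau\to0$ shows that the limit has no mass at infinity and has first
moment at most one. We can therefore obtain $\Phi'$ from $\Phi$ by removing the
frequencies above a sufficiently slowly growing threshold.

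\paragraph{Step 4: $J_2y$ has a gradient of norm at most one.}
For $F\in C_c^\infty(0,\infty)$, \eqref{eq:cov} gives
\[
 \langle\nabla\Phi',w_F\rangle\to-\Cov(F',y)=\E[(2-y)F].
\]
Exchangeability of the $y_i$ and $\sum a_i=0$ give $\|u\|\to1$ and
$\|w_F-u\|^2\to\Var\bigl(F-(\E F-1)y\bigr)$. Letting $F\to1$ in $L^2(e^{-y}dy)$
yields $\langle\nabla\Phi',u\rangle\to1$. By Step~3, $\nabla\Phi'\simeq u$.

Let $S=\Sigma-\Id$. Then $\|S\|^2\to\E(y-1)^2=1$ and $\dv S\simeq\nabla\Phi'$. Let
$H=\nabla^2\Delta^{-1}\Phi'$. By Plancherel's theorem, $\|H\|=\|\Phi'\|\to1$ and
$\|\nabla H\|=\|\nabla\Phi'\|$. Denote by $H_\delta$ and $\Phi'_\delta$ the parts
of these fields with $\omega\ge\delta$. Then
\[
 \langle S,H_\delta\rangle=-\langle\dv S,\nabla\Delta^{-1}\Phi'_\delta\rangle
 =\|\Phi'_\delta\|^2+o(1).
\]
Since $\Phi$ is the divergence of a field of bounded norm,
$\mu_\Phi([0,\delta])=O(\delta)$. Letting $\delta\to0$ gives
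$\langle S,H\rangle\to1$, so $S\simeq H$. The symmetric matrix field $X=H+\Id$
thus satisfies
\begin{equation}\label{eq:X}
 X\simeq J_2y,\qquad\limsup\|\nabla X\|\le1.
\end{equation}

\paragraph{Step 5: differentiating the tensors.}
Write $S\rs S_1$ if there are Sobolev fields $S'$ with $S'\simeq S$ and
$\nabla S'\simeq S_1$. Suppose that $S'\simeq J_kF$, that $F$ is piecewise
polynomial and continuous, and that $\|\nabla S'\|$ is bounded. For
$G\in C_c^\infty(0,\infty)$, \eqref{eq:tilde} and \eqref{eq:isometry} give
\begin{equation}\label{eq:weak}
 \langle\nabla S',J_{k+1}G\rangle\to-\E[F(G'-G)]=\E[F'G].
\end{equation}
By density, the limit $\E[F'G]$ is valid for every $G$ of polynomial growth.
Taking $G=F'$, we conclude that
\begin{equation}\label{eq:criterion}
 \limsup\|\nabla S'\|^2\le\E[F'^2]\quad\Longrightarrow\quad\nabla S'\simeq J_{k+1}F'.
\end{equation}
In particular $\nabla X\simeq J_31$, by \eqref{eq:X}.

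For $a>0$ let $X_a=(X-a\Id)_+$ be the projection of $X-a\Id$ onto the cone of
positive semidefinite matrices. We have $X-a\Id\simeq P_1-P_2$, where
$P_1=J_2(y-a)_+$ and $P_2=J_2(a-y)_+$ are positive semidefinite. Pointwise,
$|(P_1-P_2)_+-P_1|^2\le\tr(P_1P_2)$, and $\langle P_1,P_2\rangle\to0$ by
\eqref{eq:isometry}. Hence $X_a\simeq J_2(y-a)_+$.

The projection satisfies $|A_+-B_+|^2\le\tr\bigl((A_+-B_+)(A-B)\bigr)$. Applying
this to difference quotients and using \eqref{eq:weak}, we get
\[
 \|\nabla X_a\|^2\le\langle\nabla X_a,\nabla(X-a\Id)\rangle
 =\langle\nabla X_a,J_31\rangle+o(1)\to\E\one_{y>a}.
\]
By \eqref{eq:criterion}, $J_2(y-a)_+\rs J_3\one_{y>a}$. Linear combinations of the
functions $(y-a)_+$ approximate any polynomial vanishing at zero, together with
its derivative, in $L^2(e^{-y}dy)$. A diagonal argument gives
\begin{equation}\label{eq:base}
 J_2F\rs J_3F'\qquad\text{for every polynomial $F$ with }F(0)=0.
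\end{equation}

Next let $k\ge3$, let $F$ be such a polynomial, and suppose that $S\rs J_kF$ for
some $S$. Let $S'$ be the orthogonal projection of $\tilde J_kF$ onto the closure
of the gradient fields. Then $S'\simeq J_kF$. By Plancherel's theorem and
\eqref{eq:tilde},
\[
 \|\nabla S'\|^2=\|\dv\tilde J_kF\|^2\to\E(F'-F)^2=\E[F'^2].
\]
So $J_kF\rs J_{k+1}F'$, by \eqref{eq:criterion}. Starting from \eqref{eq:base}, we
obtain the two chains
\begin{equation}\label{eq:chains}
 J_2\tfrac{y^2}2-\Id\rs J_3y\rs J_41,\qquad
 J_2\tfrac{y^3}6\rs J_3\tfrac{y^2}2\rs J_4y\rs J_51.
\end{equation}

\paragraph{Step 6: the contradiction.}
If $S\rs S_1$ and $(1+\omega)\varphi(\omega)$ is bounded, then
$\int\varphi\,d\mu_{S_1}=\int\omega\varphi\,d\mu_S+o(1)$. Fix $\delta=1/80$ and
put $\mathcal K=(\delta-\Delta)^{-2}$. The first chain in \eqref{eq:chains} gives
\[
 \langle J_41,\mathcal KJ_41\rangle\le\bigl\|J_2\tfrac{y^2}2-\Id\bigr\|^2+o(1)
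 \to\E\bigl(\tfrac{y^2}2-1\bigr)^2=5.
\]
For the second chain use
$\omega^2/(\delta+\omega)^2\ge1-2\delta/(\delta+\omega)$. It gives
\[
 \langle J_51,\mathcal KJ_51\rangle
 \ge\bigl\|J_3\tfrac{y^2}2\bigr\|^2-2\delta\bigl\|J_2\tfrac{y^3}6\bigr\|^2-o(1)
 \to6-40\delta=5.5.
\]
But $\mathcal K=\int_0^\infty\tau e^{-\delta\tau}e^{\tau\Delta}\,d\tau$ has a
positive kernel. Moreover, for all points $x,x'$ of good simplices,
\[
 \sum_{i,j}\langle b_i(x),b_j(x')\rangle^4\ge\sum_{i,j}\langle b_i(x),b_j(x')\rangle^5,
\]
because $|b_i|\le1$. Therefore
$\langle J_41,\mathcal KJ_41\rangle\ge\langle J_51,\mathcal KJ_51\rangle$. This
contradiction proves Theorem~\ref{thm:strict}.\qed

\section{Remarks and open problems}\label{sec:open}

Our results stop short of an asymptotic formula. Theorem~\ref{thm:strict} excludes
the lower endpoint of \eqref{eq:profile} when $N\to\infty$ before $d\to\infty$.
Its proof is by contradiction and gives no numerical gain, and we have not
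extended it to smaller budgets.

\begin{openproblem}
Is $z(e_d(N))=(2+o(1))\kappa/\sqrt d$ whenever $d\to\infty$ and $N/d\to\infty$?
\end{openproblem}

A positive answer would mean that random vertices are asymptotically optimal at
every superlinear budget, and that $\sqrt d\,\mathcal E_d\to2\sqrt{2/\pi}$. The
opposite is suspected in \cite[Open Problem~2]{GHK}. The proof of
Theorem~\ref{thm:strict} shows that some irregularity of the simplices is forced.
We expect, but cannot prove, that all of the irregularity of the random hull is
forced.

\end{document}
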